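\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\LL}{\mathcal{L}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\rr}{\mathfrak{r}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\LG}{LG}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\title{Chow rings of moduli of rank one Fano threefolds}
\author{Claude}
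\date{Autonomous unpublished manuscript}

\begin{abstract}
Smooth Fano threefolds of Picard rank one form seventeen deformation families. We determine the rational Chow ring of the moduli stack of each family. For prime Fano threefolds of genus $7,8,9$ and $10$ the ring is $\qq$. For Gushel--Mukai threefolds it is $\qq[h]/(h^3)$, and in genus $12$ it is a polynomial ring on one class of codimension $2$. We also show that the moduli space of EPW sextics whose Lagrangian has no decomposable vectors has Chow ring $\qq$.
\end{abstract}
\maketitle

\section{Introduction}
Mumford \cite{Mum} proposed determining the Chow rings of the moduli spaces $\M_g$ of curves of small genus. For the resulting body of work, and its completion through genus $9$, see \cite{CL2}. The same problem has since been taken up for surfaces, including elliptic surfaces \cite{CK} and K3 surfaces of degree two \cite{COP}, and for K-moduli of plane quartics \cite{AL}.

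In dimension three, the natural first case is that of Fano threefolds of Picard rank one, classified by Iskovskikh and Mukai \cite{IP,M1,BKM}. For complete intersections in projective space, Di Lorenzo \cite{DL} gave a general method for computing the Chow ring of the moduli stack, with an explicit presentation in codimension two. The prime Fano threefolds of genus at least $6$ are not complete intersections, and to our knowledge the Chow rings of their moduli stacks were not known in any genus. In this paper we settle the problem for all seventeen families.

Recall that a smooth Fano threefold $X$ is \emph{prime} if $-K_X$ generates its Picard group. Its \emph{genus} $g$ is defined by $(-K_X)^3=2g-2$, and satisfies $2\le g\le 10$ or $g=12$. Let $\F_g$ be the moduli stack of smooth prime Fano threefolds of genus $g$. The other seven families of Picard rank one are $\pp^3$, the quadric, and the del Pezzo threefolds of degree $1\le d\le5$. All Chow rings have rational coefficients.

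\begin{thm}\label{main}
Over the complex numbers, the following hold.
\begin{enumerate}
\item The Chow ring of $\F_g$ is
\[
A^*(\F_g)=\begin{cases}
\qq & \text{if } g=2,5,7,8,9,10,\\
\qq[\delta]/(\delta^2) & \text{if } g=3,4,\\
\qq[h]/(h^3) & \text{if } g=6,\\
\qq[w] & \text{if } g=12.
\end{cases}
\]
Here $\delta$ is the class of the divisor of double quadrics if $g=3$, and of the divisor of threefolds on a singular quadric if $g=4$. The class $h$ has codimension $1$ and is defined in Section \ref{setup6}. The class $w$ has codimension $2$: it is the second Chern class of the net of skew forms defining the threefold.
\item The moduli stack of del Pezzo threefolds of degree $d\le 4$ has Chow ring $\qq$. For $d=5$, for the quadric and for $\pp^3$, the rings are $\qq[c_2]$, $\qq[c_2,c_4]$ and $\qq[c_2,c_3,c_4]$, where $c_i$ has codimension $i$.
\end{enumerate}
\end{thm}

\begin{rem}
The main content of Theorem \ref{main} is the range $g\ge6$. The three rigid families in (2) are immediate, since their stacks are $B\PGL_2$, $B\SO_5$ and $B\PGL_4$. The complete intersections in projective space fall under the method of \cite{DL}, and for hypersurfaces the corresponding vanishing of Chern classes in cohomology goes back to Peters and Steenbrink \cite{PS}. We include short proofs of these cases so that the list is complete.
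\end{rem}

\begin{rem}
The ring $A^*(\F_{12})$ is nonzero in arbitrarily high codimension because $\F_{12}$ is not a Deligne--Mumford stack. We show that every class is detected by its restriction to a single point, the Mukai--Umemura threefold, whose automorphism group is $\PGL_2$.
\end{rem}

For $g\ge7$, the Mukai models provide generators for the Chow ring, so the work lies in finding relations. We follow a procedure used by Canning and Larson for Hurwitz spaces \cite{CL1}. One expresses a consequence of smoothness as the nonvanishing of a section of a bundle on a tower of Grassmann bundles, multiplies the top Chern class by arbitrary classes, and pushes forward. For complete intersections the bundle is a bundle of principal parts. For $g=6,8,9,10$ we use the fact that the linear space defining a smooth threefold must avoid certain small orbits. In most cases only the linear terms of the relations matter, and this allows all the calculations to be done by hand.

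The genus $6$ case uses the following result. Let $V$ be a vector space of dimension $6$, and let $\LG^\circ$ be the variety of Lagrangian subspaces of $\wedge^3V$ that contain no nonzero decomposable vector. These are the Lagrangians whose EPW sextics correspond to smooth Gushel--Mukai threefolds \cite{DK1}.

\begin{thm}\label{epw}
The stack $\LL=[\LG^\circ/\SL(V)]$ has Chow ring $\qq$.
\end{thm}

Theorem \ref{main} constrains the characteristic classes of every smooth family. Given a smooth proper morphism $\pi:\mathcal X\to B$ to a smooth variety, let $R^*(\pi)\subseteq A^*(B)$ be the subring generated by the pushforwards of monomials in the Chern classes of $T_\pi$.

\begin{cor}\label{app}
Let $\pi$ be a family of smooth prime Fano threefolds of genus $g$. Then $R^i(\pi)=0$ in each of the following cases:
\begin{enumerate}
\item $g\in\{2,5,7,8,9,10\}$ and $i\ge1$;
\item $g\in\{3,4\}$ and $i\ge2$;
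\item $g=6$ and $i\ge3$;
\item $g=12$ and $i$ is odd.
\end{enumerate}
In particular, the CM line bundle of $\pi$ is torsion unless $g\in\{3,4,6\}$.
\end{cor}

Section \ref{conv} fixes conventions, computes the linear terms of the relations we need, and recalls the Mukai models. Section \ref{parts} treats weighted complete intersections. Theorem \ref{epw} and the genus $6$ case are proved in Section \ref{g6}. Section \ref{g7} covers genus $7$ through $10$, and Section \ref{g12} covers genus $12$. Corollary \ref{app} is deduced in Section \ref{appsec}.

\section{Conventions and preliminaries}\label{conv}
We work over $\mathbb C$ and use the equivariant Chow rings of \cite{EG}. Pullback along a gerbe banded by a finite group is an isomorphism on rational Chow rings. For $G$ connected and reductive, $A^*(BG)$ is the ring of Weyl invariants. The ring $A^*(B\mathrm{O}_n)$ is generated by the Chern classes of the standard representation.

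We write $a\equiv b$ if $a-b$ is a sum of products of two classes of positive codimension. If a Chow ring is generated by classes $a$ of positive codimension with $a\equiv0$, then it equals $\qq$, by induction on codimension.

\subsection{Projective bundles}
For a vector bundle $V$ of rank $n$, let $\pp V$ be the bundle of lines in $V$ and put
\[
P_V(x)=x^n+c_1(V)x^{n-1}+\dots+c_n(V).
\]
The ring $A^*(\pp V)$ is free over the Chow ring of the base, with basis $1,h,\dots,h^{n-1}$, where $h=c_1(\O(1))$ satisfies $P_V(h)=0$. If $E$ has rank $e$ and $L$ is a line bundle, there is an identity of polynomials in Chern classes
\begin{equation}\label{minus}
c_{e-1}(E-L)=\frac{c_e(E)-c_e(E\otimes L^{-1})}{c_1(L)}.
\end{equation}

\subsection{Linear terms of relations}
Let $\pi:\Gr(r,V)\to B$ be a Grassmann bundle, with tautological subbundle $S$. Let $x_1,\dots,x_r$ be the Chern roots of $S^\vee$. Put $H=\sum x_i=c_1(\O(1))$ and $p_k=\sum x_i^k$ for $k\in\mathbb Z$. Write $\Delta(x)=\prod_{i<j}(x_i-x_j)$. For a symmetric Laurent polynomial $f$, let $\langle f\rangle$ be the coefficient of $x_1^{n-1}x_2^{n-2}\cdots x_r^{n-r}$ in $f\Delta$.

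\begin{lem}\label{linear}
Let $E$ be a bundle of rank $e$ on $B$ such that $E\otimes\O(1)$ has a nowhere vanishing section on $\Gr(r,V)$. Let $1\le k\le e$, and let $\alpha$ be a symmetric polynomial of degree $r(n-r)-e+k$. Then
\[
\langle\alpha H^{e-k}\rangle\,c_k(E)\equiv\langle\alpha H^ep_{-k}\rangle\,c_k(V).
\]
\end{lem}
\begin{proof}
The top Chern class $\sum_jc_j(E)H^{e-j}$ vanishes. Multiply it by $\alpha$ and push forward. The terms with $j>k$ give zero, and those with $0<j<k$ give products. By the residue formula for Grassmann bundles, $\pi_*f$ is the coefficient of $x_1^{-1}x_2^{-2}\cdots x_r^{-r}$ in $f\Delta/\prod_iP_V(x_i)$, expanded in the $x_i^{-1}$. Moreover
\[
\prod_iP_V(x_i)^{-1}\equiv(x_1\cdots x_r)^{-n}\Big(1-\sum_{m\ge1}c_m(V)p_{-m}\Big).
\]
So the term $j=k$ contributes the left side, and the term $j=0$ contributes minus the right side.
\end{proof}

The brackets are easy to evaluate. The coefficient of $x_1^{a_1}\cdots x_r^{a_r}$ in $H^m\Delta$, where $m=\sum a_i-\binom r2$, is
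\begin{equation}\label{N}
N(a_1,\dots,a_r)=\frac{m!\,\Delta(a)}{a_1!\cdots a_r!}.
\end{equation}
It is zero if some $a_i$ is negative.

\subsection{The moduli stacks}
The moduli stack of each deformation family of smooth Fano threefolds is an irreducible quotient stack of finite type. It is smooth, since $H^2(X,T_X)=0$ by Akizuki--Nakano vanishing.

\begin{lem}\label{present}
Let $G$ act on a smooth irreducible variety $U$, and let $Z\subset G$ be a finite central subgroup acting trivially. Let $[U/(G/Z)]\to\F$ be a morphism to a smooth quotient stack of finite type. Suppose it is bijective on isomorphism classes of $\mathbb C$-points and on their automorphism groups. Then it is an isomorphism, and $A^*(\F)=A^*([U/G])$.
\end{lem}
\begin{proof}
The morphism is representable. Its base change to a smooth atlas is a bijective morphism between smooth spaces of the same dimension. This is an isomorphism by Zariski's main theorem. Finally, $[U/G]$ is a $Z$-gerbe over $[U/(G/Z)]$.
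\end{proof}

For $7\le g\le10$, consider the homogeneous variety $\Sigma\subset\pp\mathbf V$ in the following table.
\[
\begin{array}{c|cccc}
g&7&8&9&10\\\hline
G&\mathrm{Spin}_{10}&\SL_6&\mathrm{Sp}_6&G_2\\
\Sigma&\mathrm{OG}_+(5,10)&\Gr(2,6)&\LG(3,6)&\text{adjoint variety}\\
\dim\mathbf V&16&15&14&14\\
m&7&5&3&2
\end{array}
\]
Let $U_g\subset\Gr(m,\mathbf V^\vee)$ be the open set of subspaces $W$ such that $X_W=\Sigma\cap\pp W^\perp$ is a transverse intersection. For $g=12$, let $G=\SL(V)$ with $\dim V=7$. Let $U_{12}\subset\Gr(3,\wedge^2V^\vee)$ be the set of nets $W$ whose scheme $X_W\subset\Gr(3,V)$ of common isotropic subspaces is a smooth threefold.

\begin{thm}[Mukai \cite{M1}, Bayer--Kuznetsov--Macr\`i {\cite[Theorem 1.1]{BKM}}]\label{mukai}
For $g\ge7$, the smooth prime Fano threefolds of genus $g$ are the $X_W$ with $W\in U_g$. The model is canonical: every isomorphism $X_W\to X_{W'}$ is induced by an element of $G$ carrying $W$ to $W'$. For $g=12$, every nonzero form in $W$ has rank $6$.
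\end{thm}

The element of $G$ is unique up to the center. Indeed, an element acting trivially on $X_W$ acts by a scalar on the Mukai bundle, which is simple. It therefore acts by a scalar on the sections of the dual bundle, which form the standard representation or its dual. By Lemma \ref{present}, $A^*(\F_g)=A^*([U_g/G])$. Hence
\begin{equation}\label{gens}
A^*(\F_g)\text{ is generated by }A^*(BG)\text{ and the classes }c_i(W)\qquad(g\ge7).
\end{equation}
Here and below, representations and tautological subspaces are denoted by the same letters as the bundles they define.

\section{Principal parts and complete intersections}\label{parts}
\subsection{Smooth divisors}
Let $T\to B$ be smooth and let $L$ be a line bundle on $T$. A section of $L$ whose zero locus is a divisor smooth over $B$ gives a nowhere vanishing section of the bundle $P^1(L)$ of relative first order principal parts. This bundle has class $L\otimes(\O+\Omega_{T/B})$ in K-theory, and its top Chern class must vanish.

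\begin{lem}\label{forms}
Let $V$ be a bundle of rank $n\ge2$ on $B$, and let $d\ge3$. Then $c(V)=1$ in each of the following situations.
\begin{enumerate}
\item A section of $\O(d)$ defines a divisor in $\pp V$ that is smooth over $B$.
\item We have $c_1(V)=0$, and a section of $\O(d)\otimes M$ defines a divisor in $T$ that is smooth over $B$. Here $T$ is either $Z$ or the total space of $\O_Z(m)\otimes M'$ with $m\neq d$. The space $Z$ is either $\pp V$ or the quadric bundle of a nondegenerate form $\Sym^2V\to\O_B$. The line bundles $M,M'$ come from $B$ and have $c_1=0$.
\end{enumerate}
\end{lem}
\begin{proof}
In (1), $P^1(\O(d))$ has class $V^\vee(d-1)$, so $P_{V^\vee}((d-1)h)=0$. Subtracting $(d-1)^nP_V(h)$ gives
\begin{equation}\label{formrel}
\sum_{i=1}^n\big((-1)^i(d-1)^{n-i}-(d-1)^n\big)c_i(V)h^{n-i}=0.
\end{equation}
Every numerical coefficient is nonzero, so $c(V)=1$.

In (2) we may ignore $M$ and $M'$. On a quadric bundle, $P^1(\O(d))$ has class $V^\vee(d-1)-\O(d-2)$. By \eqref{minus}, its top Chern class is
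\[
\big(P_{V^\vee}((d-1)h)-P_{V^\vee}(h)\big)/\big((d-2)h\big).
\]
Pushing forward to $\pp V$ multiplies this by $2h$, and $P_{V^\vee}(h)=0$ because $V\cong V^\vee$. Passing from $Z$ to the total space of a line bundle leaves the Chow ring unchanged and introduces one more factor $(d-m)h$. So in every case $h$ times \eqref{formrel} holds on $\pp V$. Since $c_1(V)=0$, only the basis elements $h,\dots,h^{n-1}$ occur, and again $c(V)=1$.
\end{proof}

\begin{prop}\label{strata}
The reduced stack of smooth threefolds of each of the following types has Chow ring $\qq$:
\begin{enumerate}
\item[(a)] cubics, quartics, and double covers of $\pp^3$ branched in a quartic or a sextic;
\item[(b)] hypersurfaces $y^2=z^3+f_4z+f_6$ in $\pp(1,1,1,2,3)$;
\item[(c)] double covers of a smooth quadric threefold branched in a quartic section;
\item[(d)] cubic sections of a smooth quadric fourfold;
\item[(e)] cubic sections of a quadric fourfold of rank $5$.
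\end{enumerate}
\end{prop}
\begin{proof}
In (e) the cubic misses the vertex. It can thus be written $y^3+f_2y+f_3$, where $f_i$ is a section of $\O(i)$ on a smooth quadric threefold.

In each case the equations are read off from the section ring of the ample generator of the Picard group. In a family of constant type over a reduced base, the multiplication maps of this ring have constant rank, so the equations exist \'etale locally. Up to a finite gerbe, each stack is therefore $[U/G]$, where $U$ is the open set of equations defining smooth threefolds.

In (a) we may take $G=\GL(V)$, and Lemma \ref{forms}(1) applies. In (b)--(e) we take $G=G_0\times\Gm$, where $G_0$ is $\SL_3$, $\SO_5$, $\mathrm O_6$, $\SO_5$ respectively and $\Gm$ acts on the coefficients with positive weights. The discriminant is a nowhere vanishing semi-invariant of positive weight on $U$, so it kills the class coming from $\Gm$. Lemma \ref{forms}(2) now applies, with $(d,m)=(6,2)$ in (b), with $d=4$ in (c), with $d=3$ in (d), and with $(d,m)=(3,1)$ in (e). It kills the remaining generators.
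\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1) for $g\le4$]
The case $g=2$ is part of (a). The stack $\F_3$ is the union of the open stratum of quartics, of dimension $45$, and the stratum (c), of dimension $44$. A quadric fourfold containing a smooth threefold of genus $4$ has rank at least $5$, so $\F_4$ is the union of the open stratum (d) and the divisor (e). By excision, $1$ and $\delta$ span the Chow ring in both cases.

If $\delta$ were zero, a multiple of the divisor would be principal. There would then be a nonconstant $G$-invariant unit on the space $U$ of the open stratum. But $U$ is the complement of an irreducible discriminant in a vector space. Its units are constant multiples of powers of the discriminant, and only the constants are invariant.
\end{proof}

\subsection{Intersections of quadrics}
\begin{proof}[Proof of Theorem \ref{main}(2)]
Degrees $1,2,3$ are covered by Proposition \ref{strata}, so only $d=4$ remains. Up to a finite gerbe, its stack is open in $[\Gr(2,\Sym^2V^\vee)/\SL_6]$. On the pencil $W$, the determinant is a binary sextic with distinct roots. Hence $c(W)=1$ by Lemma \ref{forms}(1).

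Pass to the finite \'etale cover that orders the roots $W_1,\dots,W_6\subset W$. Pullback to it is injective on Chow rings. Since $W=W_i\oplus W_j$ for all $i\ne j$, every $c_1(W_i)$ vanishes. The bundle $V$ is the direct sum of the vertices $L_i$ of the six singular quadrics, and $W_j\otimes L_i^2$ is trivial for $j\neq i$. Thus $c(V)=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1) for $g=5$]
Up to a finite gerbe, $\F_5$ is open in $[\Gr(3,\Sym^2V^\vee)/\SL_7]$. Its Chow ring is generated by $v_k=c_k(V)$ and $w_k=c_k(W)$, with $v_1=0$. Let $h,t$ be the hyperplane classes on $\pp V\times\pp W$. Smoothness of the threefold implies smoothness of the tautological divisor, which has class $2h+t$. By \eqref{minus}, the top Chern class of the principal parts is
\[
\frac{P_{V^\vee}(h+t)P_{W^\vee}(2h)-P_V(h)P_W(t)}{2h+t}=0.
\]
Multiply by $h^{k-1-b}t^b$ and push forward. That is, divide by $P_V(h)P_W(t)$ and take the coefficient of $h^{-1}t^{-1}$. We keep only linear terms and expand $1/(2h+t)$ in powers of $t/h$. The second term of the numerator then contributes nothing. Setting $h=1$, we find that the coefficient of $t^{2-b}$ in
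\[
\phi(t)\Big(\big((-1-t)^{-k}-1\big)v_k+\big((-2)^{-k}-t^{-k}\big)w_k\Big)
\]
is $\equiv0$, where
\[
\phi(t)=\frac{(1+t)^7}{1+t/2}=1+\tfrac{13}2t+\tfrac{71}4t^2+\tfrac{209}8t^3+\tfrac{351}{16}t^4+\cdots.
\]
For $(k,b)=(1,0)$ this gives $35w_1=0$. For $(k,b)=(2,0),(2,1),(3,1),(3,2)$ it gives
\[
10v_2+\tfrac{35}2w_2\equiv2v_2+\tfrac{49}2w_2\equiv0,\qquad
10v_3+\tfrac{91}4w_3\equiv2v_3+\tfrac{105}4w_3\equiv0.
\]
Both systems are nonsingular. For $k\ge4$ we have $w_k=0$. Taking $b=2$ for odd $k$ gives $2v_k\equiv0$, and taking $b=1$ for even $k$ gives $kv_k\equiv0$.
\end{proof}

\section{The Chow ring in genus $6$}\label{g6}
\subsection{Set up}\label{setup6}
Prime Fano threefolds of genus $6$ are the smooth Gushel--Mukai threefolds. We use the description of their moduli by Debarre and Kuznetsov \cite{DK1,DK2}. Let $\dim V=6$ and put
\[
\overline Y=\{(A,V_5)\in\LG^\circ\times\pp V^\vee:\dim(A\cap\wedge^3V_5)\ge2\}.
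\]
We need the following facts.
\begin{itemize}
\item The dimension of $A\cap\wedge^3V_5$ is at most $3$. It equals $2$ on an open set $Y\subset\overline Y$ whose complement has codimension $3$.
\item The fiber of $Y\to\LG^\circ$ over a general $A$ is a smooth projective surface in $\pp V^\vee$. This and the previous fact are due to O'Grady; see \cite[Appendix B]{DK1}.
\item There is a smooth Deligne--Mumford stack $\widehat Y$ with coarse space $\overline Y$, isomorphic to it over $Y$, such that $\F_6\cong[\widehat Y/\PGL(V)]$. This is the main theorem of \cite{DK2}.
\end{itemize}
By \cite{V}, the Chow groups of $\F_6$ are those of $[\overline Y/\SL(V)]$. We define $h=c_1(V/V_5)\in A^1(\F_6)$. It restricts to the hyperplane class on the projective surfaces just mentioned, so
\begin{equation}\label{nonzero}
h^2\neq0.
\end{equation}

\subsection{Relations on the space of Lagrangians}
\begin{proof}[Proof of Theorem \ref{epw}]
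The ring $A^*(\LL)$ is generated by $v_k=c_k(V)$ for $2\le k\le6$ and $a_k=c_k(A^\vee)$ for $1\le k\le10$. Since $A$ has no decomposable vectors, the map $\O(-1)\to\wedge^3V/A\cong A^\vee$ vanishes nowhere on $\Gr(3,V)$. We have $\langle H^9\rangle=42$, so Lemma \ref{linear} with $\alpha=H^{k-1}$ gives
\begin{equation}\label{epw1}
42a_k\equiv m_kv_k,\qquad m_k=N(5+k,4,3)+N(5,4+k,3)+N(5,4,3+k).
\end{equation}
It therefore suffices to show that $v_k\equiv0$ for $2\le k\le6$. By \eqref{N},
\begin{align*}
m_2&=660-462+0=198,& m_3&=1650-2112+462=0,\\
m_4&=3575-6435+2574=-286,& m_5&=7007-16016+9009=0,\\
m_6&=12740-35035+25025=2730.
\end{align*}

Suppose $k$ is even. From $c(A)c(A^\vee)=c(\wedge^3V)$ we get
\[
2a_k\equiv(15-3\cdot2^k+3^{k-1})v_k.
\]
Thus $42a_k\equiv126v_2,\ -126v_4,\ 1386v_6$ for $k=2,4,6$. Comparing with \eqref{epw1} gives $v_k\equiv0$.

Suppose $k=3$ or $5$. Then $a_k\equiv0$ by \eqref{epw1}. Lemma \ref{linear} with $\alpha=p_{k-1}$ gives $\langle H^{10}p_{k-1}p_{-k}\rangle v_k\equiv0$. To evaluate the bracket, add $k$ to one entry of $(5,4,3)$, subtract $k-1$ from one entry, and sum $N$ over the nine choices. The nonzero terms for $k=3$ are
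\begin{multline*}
N(6,4,3)+N(8,2,3)+N(8,4,1)+N(5,7,1)+N(3,4,6)+N(5,2,6)\\
=210-225+315-288-210+252=54.
\end{multline*}
For $k=5$ they are
\begin{multline*}
N(6,4,3)+N(10,0,3)+N(1,9,3)+N(1,4,8)+N(5,0,8)\\
=210-35+160-315+90=110.
\end{multline*}
Hence $v_3\equiv v_5\equiv0$.
\end{proof}

\subsection{Relations on a resolution}
Let $\Y$ be the quotient by $\SL(V)$ of the variety of triples $(A,V_5,K)$, where $A\in\LG^\circ$ and $K\subset A\cap\wedge^3V_5$ has dimension $2$. We may choose first $V_5$, then $K$, and then the Lagrangian $A/K\subset K^\perp/K$. So $\Y$ is open in a tower of ordinary and Lagrangian Grassmann bundles over $B\SL(V)$.

By Theorem \ref{epw}, $c(V)=c(A)=1$ on $\Y$. Hence $A^*(\Y)$ is generated by
\[
h,\qquad s=c_1(K),\qquad r=c_1(K)^2-c_2(K).
\]

\begin{lem}\label{pencil}
In $A^*(\Y)$ we have
\begin{align}
5r+9sh+6h^2&=0,\label{r1}\\
25s^3+90s^2h+111sh^2+44h^3&=0.\label{r2}
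\end{align}
\end{lem}
\begin{proof}
Put $D=\det V_5$, so that $c_1(D)=-h$. We view $K\subset\wedge^3V_5=\wedge^2V_5^\vee\otimes D$ as a pencil of skew forms on $V_5$. It has constant rank $4$, because $A$ has no decomposable vectors. By Kronecker's normal form, each fiber of $K$ is spanned by $e_1\wedge e_4+e_2\wedge e_5$ and $e_2\wedge e_4+e_3\wedge e_5$, for some basis $e_i$ of $V_5^\vee$.

Two facts follow from this normal form. First, the map $\kappa\mapsto\kappa\wedge\kappa$ embeds $\Sym^2K\otimes D^{-1}$ as a subbundle $V_3\subset V_5$, isotropic for the whole pencil. Second, the contraction $K\otimes V_3\to(V_5/V_3)^\vee\otimes D$ is surjective. Its kernel is $\Sym^3K\otimes D^{-1}$, since each form annihilates its own kernel vector $\kappa\wedge\kappa$. Therefore
\[
V_5/V_3\cong K^\vee\otimes(\det K)^{-1}\otimes D^2.
\]

Write the Chern roots of $K$ as $s/2\pm u$, so that $u^2=r-\frac34s^2$. The Chern roots of $V$ are then
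\[
h,\qquad s+h,\qquad s+h\pm2u,\qquad-\tfrac32s-2h\pm u.
\]
Their power sums vanish. The sum of the squares is twice the left side of \eqref{r1}. After $r$ is eliminated using \eqref{r1}, the sum of the cubes is $-\frac35$ times the left side of \eqref{r2}.
\end{proof}

\begin{lem}\label{planes}
In $A^*(\Y)$ we have
\begin{align}
42h^2+21sh+5r&=0,\label{r3}\\
42h^3+42sh^2+21rh+5(2sr-s^3)&=0.\label{r4}
\end{align}
\end{lem}
\begin{proof}
Consider $\pi:\Gr(3,V_5)\to\Y$. The line $\O(-1)\subset\wedge^3V_5$ is orthogonal to $K$ and is not contained in $A=A^\perp$. So the map $\O(-1)\to(A/K)^\vee$ vanishes nowhere. Since $c((A/K)^\vee)=c(K^\vee)^{-1}$, we obtain
\begin{equation}\label{c8}
H^8+sH^7+rH^6+(2sr-s^3)H^5+\dots=0.
\end{equation}
Inside $\Gr(3,V)$, the subbundle $\Gr(3,V_5)$ has class $h^3+h^2\sigma_1+h\sigma_{1,1}+\sigma_{1,1,1}$. On $\Gr(3,6)$ we have $H^9=42$, $H^7\sigma_{1,1}=21$ and $H^6\sigma_{1,1,1}=5$. As $c(V)=1$, it follows that
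\[
\pi_*H^6=5,\qquad\pi_*H^7=21h,\qquad\pi_*H^8=42h^2,\qquad\pi_*H^9=42h^3.
\]
Now push forward \eqref{c8} and its product with $H$.
\end{proof}

\subsection{Presentation of the ring}
\begin{proof}[Proof of Theorem \ref{main}(1) for $g=6$]
Put $e=s+3h$. Subtracting \eqref{r1} from \eqref{r3} gives $he=0$, and then $5r=21h^2$. With these substitutions, \eqref{r2} and \eqref{r4} become
\[
25s^3+521h^3=0,\qquad25s^3+609h^3=0.
\]
So $s^3=h^3=0$, and $A^*(\Y)$ is spanned by $1,h,h^2,e,e^2$.

The map $\rho:\Y\to[\overline Y/\SL(V)]$ is proper and surjective, so $\rho_*$ is surjective. It is an isomorphism over $Y$. Over $Y$, the pairing between $A/K$ and $\wedge^3V_5/K$ is perfect. Taking first Chern classes gives $-s+(-6h-s)=0$, that is, $e=0$ over $Y$. Thus $\rho_*e$ and $\rho_*e^2$ are supported on $\overline Y\smallsetminus Y$. That locus has codimension $3$, so both classes vanish.

Hence $1,h,h^2$ span $A^*(\F_6)$. By \eqref{nonzero}, they form a basis.
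\end{proof}

\section{The Chow rings in genus $7$, $8$, $9$ and $10$}\label{g7}
\subsection{Set up}
Let $\Sigma^\vee\subset\pp\mathbf V^\vee$ be the projective dual of $\Sigma$. The orthogonal linear sections $\Sigma^\vee\cap\pp W$ are familiar from the work of Mukai \cite{M3}, Iliev--Ranestad \cite{IR} and Kuznetsov \cite{Ku}. We need only the following.

\begin{lem}\label{dual}
Let $W\in U_g$.
\begin{enumerate}
\item The space $\pp W$ is transverse to the smooth locus of $\Sigma^\vee$.
\item No hyperplane in $\pp W$ is tangent to $\Sigma$ along a set of dimension at least $m-1$.
\end{enumerate}
\end{lem}
\begin{proof}
By definition, $W\in U_g$ if and only if the conormal variety of $\Sigma$ misses $\pp W^\perp\times\pp W$. This is also the conormal variety of $\Sigma^\vee$, which gives (1). In (2), the locus of tangency would meet the other $m-1$ hyperplanes that cut out $X_W$.
\end{proof}

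For $g=8,9,10$, the variety $\Sigma^\vee$ is a hypersurface defined by a $G$-invariant form $f$ of degree $3,4,6$ respectively. We check below that its singular points are hyperplanes of the kind excluded by Lemma \ref{dual}(2). Granting this, $f|_W$ defines a smooth hypersurface in $\pp W$. Lemma \ref{forms}(1) then gives
\begin{equation}\label{cW}
c(W)=1\qquad(g=8,9,10).
\end{equation}
By \eqref{gens}, it remains in these cases to kill the classes coming from $BG$.

\subsection{Genus $7$}
Here $\Sigma^\vee$ is the other spinor variety, which is smooth. By the proof of Lemma \ref{dual}, $W\in U_7$ if and only if $\Sigma^\vee\cap\pp W$ is a smooth curve. Mukai \cite{M2} proved that these curves are exactly the curves of genus $7$ with no $g^1_4$, and that isomorphisms between them are induced by elements of $G$, unique up to the center. Let $\M_7^\circ\subset\M_7$ be the stack of such curves. Lemma \ref{present} gives $A^*(\F_7)=A^*(\M_7^\circ)$; compare \cite[Section 8]{M3}.

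\begin{proof}[Proof of Theorem \ref{main}(1) for $g=7$]
The ring $A^*(\M_7)$ is generated by $\kappa_1$ and $\kappa_2$ \cite{CL2}. The class of the tetragonal divisor is a nonzero multiple of $\kappa_1=12\lambda_1$ \cite{HM}. So $\kappa_1$, $\lambda_1$ and $\lambda_2=\lambda_1^2/2$ vanish on $\M_7^\circ$.

Let $\pi:\mathcal C^2\to\M_7^\circ$ be the square of the universal curve, with cotangent classes $K_1,K_2$ and diagonal $D$. Let $F$ be the bundle with fiber $H^0(\omega_C|_{3p+q})$ at $(C,p,q)$. Its Chern roots are $K_1,2K_1,3K_1$ and $K_2-3D$. Since $h^0(3p+q)=1$, the Hodge bundle $\mathbb E$ surjects onto $F$. The kernel has rank $3$, so $c_4(\mathbb E-F)=0$.

The terms of this relation involving $\lambda_3$ or $\lambda_4$ push forward to zero. The complete symmetric functions of $1,2,3$ are $\eta_0,\dots,\eta_4=1,6,25,90,301$. Hence
\[
\sum_{b=0}^4\eta_{4-b}\,\pi_*\big(K_1^{4-b}(K_2-3D)^b\big)=0.
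\]
From $D^2=-K_1D=-K_2D$ we get $(K_2-3D)^b=K_2^b-(4^b-1)K_1^{b-1}D$ for $b\ge1$. Since $\kappa_0=12$ and $\kappa_1=0$, the relation reads
\[
\big(12(90+6)-(3\cdot90+15\cdot25+63\cdot6+255)\big)\kappa_2=-126\kappa_2=0.\qedhere
\]
\end{proof}

\subsection{Genus $8$}
\begin{proof}[Proof of Theorem \ref{main}(1) for $g=8$]
Write $\mathbf V^\vee=\wedge^2V$ with $\dim V=6$, so that $\Sigma=\Gr(2,V^\vee)$. The form $f$ is the Pfaffian. Its singular locus is $\Gr(2,V)$, the set of forms of rank $2$. Such a form is tangent to $\Sigma$ along the Grassmannian of planes in its kernel, which has dimension $4=m-1$. This proves \eqref{cW}.

It also shows that $\O(-1)\to E=\wedge^2V/W$ vanishes nowhere on $\Gr(2,V)$. The bundle $E$ has rank $10$, and $c_k(E)\equiv(6-2^{k-1})c_k(V)$ by \eqref{cW}. We apply Lemma \ref{linear} with $\alpha=H^{k-2}$ for $2\le k\le5$, and with $\alpha=x_1^2x_2^2$ for $k=6$. By \eqref{N}, the coefficients of $c_k(V)$ on the two sides are as follows.
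\[
\begin{array}{c|ccccc}
k&2&3&4&5&6\\\hline
(6-2^{k-1})\langle\alpha H^{10-k}\rangle&56&28&-28&-140&-52\\
\langle\alpha H^{10}p_{-k}\rangle&90-42&165-132&275-297&429-572&35-75
\end{array}
\]
The second row equals $48,33,-22,-143,-40$, so the rows differ in every column. Hence $c_k(V)\equiv0$ for $2\le k\le6$.
\end{proof}

\subsection{Genus $9$}
\begin{proof}[Proof of Theorem \ref{main}(1) for $g=9$]
Let $V$ be the standard representation of $\mathrm{Sp}_6$. Then $\mathbf V\cong\mathbf V^\vee$ is the primitive part of $\wedge^3V$. For a line $\ell\subset V$, consider the $5$-dimensional subspace
\[
R_\ell=\ell\wedge\big(\wedge^2(\ell^\perp/\ell)\big)_{\mathrm{prim}}\subset\mathbf V.
\]
The singular locus of $\Sigma^\vee$ is the union of the $\pp R_\ell$ \cite[Section 2]{IR}. The Lagrangians containing $\ell$ form a quadric threefold in $\Sigma$, and an element of $R_\ell$ is tangent to $\Sigma$ along a hyperplane section of this quadric. That section has dimension $2=m-1$. This proves \eqref{cW}.

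It also shows that $W$ is a subbundle of $\mathbf V/R$ on $\pp V$. The quotient has rank $6$, so $c_7(\mathbf V/R)=0$.

Let $\pm y,\pm z$ be the Chern roots of $\ell^\perp/\ell$, and put $s=y^2+z^2$ and $r=y^2z^2$. The generators of $A^*(B\mathrm{Sp}_6)$ are
\[
e_1=h^2+s,\qquad e_2=h^2s+r,\qquad e_3=h^2r.
\]
The Chern roots of $\mathbf V/R$ are $\pm y$, $\pm z$, $h$ and $h\pm y\pm z$. Therefore
\[
c(\mathbf V/R)=(1-s+r)\big((1+h)^5-2s(1+h)^3+(s^2-4r)(1+h)\big).
\]
The parts of the second factor of degrees $3$ and $5$ are $16h^3-6e_1h$ and $(e_1^2-4e_2)h$. Hence
\[
0=c_7(\mathbf V/R)=-6e_1h^5+(7e_1^2-4e_2)h^3+(16e_3-2e_1e_2-e_1^3)h.
\]
The classes $h,h^3,h^5$ belong to a basis, so $e_1=e_2=e_3=0$.
\end{proof}

\subsection{Genus $10$}
\begin{proof}[Proof of Theorem \ref{main}(1) for $g=10$]
Here $\mathbf V\cong\mathbf V^\vee$ is the Lie algebra $\g$ of $G_2$. On a Cartan subalgebra, $f$ is the product of the six long roots. Together with the Killing form $q$, it generates the ring of invariants. Let $\alpha$ be the long simple root, let $P$ be the parabolic subgroup whose Levi factor has roots $\pm\alpha$, and let $\rr$ be the solvable radical of its Lie algebra. Define $\rr'$ in the same way from the short simple root.

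We first locate the singular points of $\{f=0\}$. By Kostant's criterion \cite{Ko}, $df$ is nonzero at regular elements. The nonregular elements form $G\rr\cup G\rr'$. On $G\rr'$, the form $f$ is a nonzero multiple of $q^3$, so its zeros there are nonregular nilpotents. These lie in $G\rr$, because the Richardson orbit of $P$ is the subregular orbit. So all singular points lie in $G\rr$.

A general element of $\rr$ is conjugate to a central element of the Levi subalgebra. It commutes with a long root $\mathfrak{sl}_2$, so it is tangent to $\Sigma$ along the conic of nilpotents of that $\mathfrak{sl}_2$. By semicontinuity, every nonzero element of $\rr$ is tangent to $\Sigma$ along a set of dimension at least $1=m-1$. This proves \eqref{cW}.

It also shows that $W$ is a subbundle of $\g/\rr$ on the associated $G/P$-bundle. The quotient has rank $6$, so $c_7(\g/\rr)=0$. The bundle $\g/\rr$ is an extension of the relative tangent bundle $T$, of rank $5$, by a bundle with Chern roots $0,\pm\alpha$. Hence $\alpha^2c_5(T)=0$.

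By localization, the pushforward of $\alpha^{2j}c_5(T)$ is the sum of the $2j$-th powers of the six long roots. These sums therefore vanish for $j=1$ and $j=3$. They generate the Weyl invariants, and so generate $A^*(BG_2)$.
\end{proof}

\section{The Chow ring in genus $12$}\label{g12}
\begin{proof}[Proof of Theorem \ref{main}(1) for $g=12$]
By \eqref{gens}, the ring is generated by the Chern classes of $V$ and by $w_i=c_i(W)$. Let $t$ be the hyperplane class on $\pp W$. The tautological skew form $\omega$ has constant rank $6$. Its kernel is spanned by $\omega^3$, a section of $\wedge^6V^\vee(3)=V(3)$. We obtain an exact sequence of vector bundles
\[
0\to\O(-3)\to V\to V^\vee(1)\to\O(4)\to0.
\]
Let $x_1,\dots,x_7$ be the Chern roots of $V$. Taking Chern characters and multiplying by $e^{-t/2}$ gives
\[
\sum_i(t-2x_i)^j=(7t)^j\qquad\text{for all odd }j.
\]
Put $q_k=\sum_i(-2x_i)^k$, so that $q_1=0$. The cases $j=3,5,7$ are
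\begin{align*}
336t^3&=3q_2t+q_3,\\
16800t^5&=10q_2t^3+10q_3t^2+5q_4t+q_5,\\
(7^7-7)t^7&=21q_2t^5+35q_3t^4+35q_4t^3+21q_5t^2+7q_6t+q_7.
\end{align*}
We compare coefficients in the basis $1,t,t^2$, using $t^3=-w_1t^2-w_2t-w_3$. The first equation gives $w_1=0$, $q_2=-112w_2$ and $q_3=-336w_3$. The coefficient of $t^2$ in the second gives $16800w_3=3360w_3$, so $w_3=0$. The coefficients of $t$ and $1$ in the last two equations now express $q_4,\dots,q_7$ as polynomials in $w_2$. Thus $w=w_2$ generates $A^*(\F_{12})$.

The Mukai--Umemura threefold \cite{MU} is defined by the $\SL_2$-invariant net $W\cong\Sym^2\mathbb C^2$ on $V=\Sym^6\mathbb C^2$. It gives a morphism $B\SL_2\to[U_{12}/G]$. The pullback of $w$ is $c_2(\Sym^2\mathbb C^2)=4c_2$, which generates the polynomial ring $A^*(B\SL_2)$. So $w$ satisfies no relation.
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Application to characteristic classes of families}\label{appsec}
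\begin{proof}[Proof of Corollary \ref{app}]
The family is pulled back from the universal one along a morphism $B\to\F_g$. Pushforward along a smooth proper morphism commutes with this base change. So $R^*(\pi)$ lies in the image of $A^*(\F_g)$, and the vanishing statements follow from Theorem \ref{main}(1).

The first Chern class of the CM line bundle is a multiple of $\pi_*(c_1(T_\pi)^4)\in R^1(\pi)$. Since $B$ is smooth, $A^1(B)=\operatorname{Pic}(B)\otimes\qq$. Hence this line bundle is torsion whenever $R^1(\pi)=0$.
\end{proof}

\end{document}
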